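\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}

\newcommand{\F}{\mathcal{F}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\supp}{\mathrm{supp}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[section]

\title{On a question of Vera T.\ S\'os\\ about forcing families of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family $\F$ of graphs is \emph{forcing} if the homomorphism densities $t(F,W)$, $F\in\F$, determine every graphon $W$ up to weak isomorphism. Vera T.\ S\'os asked whether a forcing family can be substantially smaller than the family of all connected graphs.

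We prove that a forcing family has to contain every clique as an arbitrarily fat odd minor. Hence no family that excludes an induced minor, an odd minor, a vertex-minor, or the induced subdivisions of a subcubic graph is forcing. The witnesses are pairs of finite graphs, so the statement that Roberson conjectured for families excluding a minor holds for all these dense families. Conversely, a hereditary family is forcing up to quasi-isometry if and only if it excludes no induced minor.

We also show that the orders of the graphs in a forcing family of connected graphs can grow arbitrarily fast.
\end{abstract}

\section{Introduction}

A \emph{graphon} is a symmetric measurable function $W:[0,1]^2\to[0,1]$. Graphons are the limits of sequences of dense graphs; see the book of Lov\'asz~\cite{Lovasz} for their theory. The \emph{density} of a graph $F$ in $W$ is
$$
t(F,W):=\int_{[0,1]^{V(F)}}\prod_{uv\in E(F)}W(x_u,x_v)\prod_{u\in V(F)}\dd x_u,
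$$
and two graphons are \emph{weakly isomorphic} if every graph has the same density in both. A family $\F$ of graphs is \emph{forcing} if any two graphons $U$ and $W$ with $t(F,U)=t(F,W)$ for all $F\in\F$ are weakly isomorphic. By compactness, these are exactly the families whose densities can be used to define the convergence of dense graphs.

Since density is multiplicative over components, the connected graphs form a forcing family. Cooley, Kang and Pikhurko~\cite{CKP} studied two questions of Vera T.\ S\'os on whether much less information suffices. The first concerns the number of edges in random samples and is not treated here. Our subject is the second.

\begin{question}[S\'os, see~\cite{CKP}]\label{q:Sos}
Is there a forcing family that is substantially smaller than the family of all connected graphs?
\end{question}

Two candidates were ruled out in~\cite{CKP}: the connected graphs with at most one cycle, and the graphs of bounded diameter.

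More is known from the corresponding problem for finite graphs. Lov\'asz~\cite{Lovasz67} showed that the numbers $\hom(F,G)$ of homomorphisms from all graphs $F$ determine a graph $G$. If two non-isomorphic graphs of the same order receive equally many homomorphisms from each $F\in\F$, then $\F$ is not forcing. Such pairs exist when $\F$ has bounded treewidth (Cai, F\"urer and Immerman~\cite{CFI}, Dvo\v r\'ak~\cite{Dvorak}), consists of planar graphs (Man\v cinska and Roberson~\cite{MR}), has bounded degree or no long induced cycles (Roberson~\cite{Roberson}), or excludes an immersion (Jim\'enez, Moore, Quiroz and Yoo~\cite{JMQY}). They do not exist for the 2-degenerate graphs~\cite{Dvorak}, nor for the graphs with no subdivision of $K_5$ (Neuen and Seppelt~\cite{NS}).

Roberson~\cite[Conjecture~5]{Roberson} conjectured that such a pair exists whenever $\F$ excludes a minor. Neuen and Seppelt~\cite{NS} proved this for vortex-free families, which include those of bounded genus. A manuscript entitled \emph{A proof of the weak Roberson conjecture}, whose authors include Roberson, Seppelt and Young, is cited in~\cite{Certik}. We have not seen it, and we claim no priority for the case of ordinary minors.

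Graphs that exclude a minor have linearly many edges, so the conjecture does not apply to dense families such as string graphs, graphs of bounded clique-width or graphs of bounded diameter. Our main result applies to all of these. It uses fat minors, the large-scale version of minors (see Georgakopoulos and Papasoglu~\cite{GP}).

A \emph{$k$-fat model} of the clique $K_h$ in a graph $F$ consists of trees $T_1,\dots,T_h\subseteq F$ and, for each pair $ij$, a path $P_{ij}\subseteq F$ from $T_i$ to $T_j$ with no inner vertex in $T_i\cup T_j$. Any two of these subgraphs must be at distance at least $k$ in $F$, except that $P_{ij}$ meets $T_i$ and $T_j$. The model is \emph{odd} if there are roots $r_i\in V(T_i)$ such that, for each pair $ij$, the path from $r_i$ to $r_j$ in $T_i\cup P_{ij}\cup T_j$ has odd length. For $k=1$ we get the usual notions of a $K_h$-minor and an odd $K_h$-minor.

Let $W_G$ denote the $\{0,1\}$-valued step graphon of a graph $G$, so that $t(F,W_G)=\hom(F,G)/|V(G)|^{|V(F)|}$.

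\begin{theorem}\label{th:main}
For all positive integers $h$ and $k$ there are graphs $G_0$ and $G_1$ of the same order such that $W_{G_0}$ and $W_{G_1}$ are not weakly isomorphic, while every graph $F$ with $\hom(F,G_0)\ne\hom(F,G_1)$ is triangle-free and contains a $k$-fat odd model of~$K_h$.
\end{theorem}

Both results of~\cite{CKP} mentioned above are special cases: a graph with at most one cycle has no $K_4$-minor, and a graph of diameter less than $k$ has no $k$-fat model of $K_2$. Note also that excluding a fat minor is a much weaker restriction than excluding a minor, even at large scales. Albrechtsen and Davies~\cite{AD} showed that a family that excludes a fat minor need not be quasi-isometric to any family that excludes a minor.

\begin{corollary}\label{cor:classes}
Suppose that a family $\F$ satisfies one of the following conditions.
\begin{enumerate}[(a),nosep]
\item For some $h$, no member of $\F$ has an odd $K_h$-minor.
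\item Some graph is not an induced minor of any member of $\F$.
\item For some subcubic graph $H$, no member of $\F$ has an induced subgraph that is a subdivision of $H$.
\item Some graph is not a vertex-minor of any member of $\F$.
\end{enumerate}
Then $\F$ is not forcing. Moreover, there are two non-isomorphic graphs that receive equally many homomorphisms from each member of~$\F$.
\end{corollary}

Thus the only forcing family closed under induced minors, or under vertex-minors, is the family of all graphs. String graphs satisfy~(b), and graphs of bounded clique-width satisfy~(d) by~\cite{Oum,OS}.

Our second theorem shows that, for hereditary families, Theorem~\ref{th:main} gives the only obstruction that is visible at large scales. For a positive integer $L$, an \emph{$L$-quasi-isometry} from a graph $F'$ to a graph $F$ is a map $f:V(F')\to V(F)$ such that every vertex of $F$ is within distance $L$ of the image and
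$$
\dist_{F'}(u,v)/L-L\le \dist_F(f(u),f(v))\le L\,\dist_{F'}(u,v)+L\quad\mbox{for all $u,v$}.
$$
Let $\F^{[L]}$ consist of all graphs that have an $L$-quasi-isometry to a member of~$\F$.

\begin{theorem}\label{th:coarse}
For a family $\F$ closed under induced subgraphs, the following are equivalent.
\begin{enumerate}[(i),nosep]
\item The family $\F^{[L]}$ is forcing for some $L$.
\item For all $h$ and $k$, some member of $\F$ contains a $k$-fat model of $K_h$.
\item Every graph is an induced minor of some member of $\F$.
\item The family $\F^{[5]}$ is forcing.
\end{enumerate}
\end{theorem}

If ``smaller'' in Question~\ref{q:Sos} refers just to the number of graphs, then the answer is positive. Let $H^{(\ell)}$ be obtained from $H$ by replacing each edge by a path with $\ell$ edges.

\begin{proposition}\label{pr:sparse}
Suppose that, for every connected graph $H$ with at least one edge, $\F$ contains $H^{(\ell)}$ for infinitely many odd $\ell$. Then $\F$ is forcing. In particular, for every function $g:\mathbb N\to\mathbb N$ there is a forcing family $\{F_1,F_2,\dots\}$ of connected graphs with $|V(F_{n+1})|>g(|V(F_n)|)$ for all~$n$.
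\end{proposition}

\subsubsection*{Paper overview}

Section~\ref{Notation} fixes notation. Section~\ref{aux} contains some preliminary lemmas, including the construction of Cai, F\"urer and Immerman that supplies $G_0$ and $G_1$.

In Section~\ref{cup} we show that a simplicial complex with a long non-zero cup product contains many connected sets that are far from each other and equidistant from one topologically large set (Theorem~\ref{th:equi}). We deduce Theorem~\ref{th:main} in Section~\ref{sec:main}, by building such a complex from any graph that distinguishes $G_0$ from $G_1$. No graph structure theory is needed.

Theorem~\ref{th:coarse} is proved in Section~\ref{sec:coarse}, and Corollary~\ref{cor:classes} and Proposition~\ref{pr:sparse} in Section~\ref{sec:rest}. We end with some open problems in Section~\ref{sec:concluding}.

\section{Notation}\label{Notation}

Graphs are finite and simple, and $[n]:=\{1,\dots,n\}$. A set $A$ of vertices of $F$ is \emph{connected} if it is non-empty and the induced subgraph $F[A]$ is connected. We identify components with their vertex sets. A graph is \emph{subcubic} if its degrees are at most~3. A graph $H$ is an \emph{induced minor} of $F$ if there are disjoint connected sets $V_i\subseteq V(F)$, $i\in V(H)$, such that $F$ has an edge between $V_i$ and $V_j$ exactly when $ij\in E(H)$. \emph{Local complementation} at a vertex replaces the graph induced on its neighbourhood by the complement. A \emph{vertex-minor} is obtained by a sequence of local complementations and vertex deletions.

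For a finite simplicial complex $N$ and a set $X$ of its vertices, $N[X]$ consists of the simplices with all vertices in $X$. Connected sets, walks, balls and the distance $\rho$ in $N$ refer to the graph formed by its vertices and edges. Chains, cochains and cohomology have coefficients in $\mathbb F_2$, and cup products are written as ordinary products. A cohomology class \emph{vanishes on $X$} if its restriction to $N[X]$ is zero. We use only basic algebraic topology, as in~\cite{Hatcher}.

We may assume that graphons are Borel. A graphon $W$ is the kernel of a compact self-adjoint operator on $L^2([0,1])$, which we also denote by $W$. The $\ell$-th power of this operator has kernel $W^{\circ\ell}$, where $W^{\circ1}:=W$ and
$$
W^{\circ(\ell+1)}(x,y):=\int_0^1W^{\circ\ell}(x,z)W(z,y)\dd z.
$$
This is again a graphon, and $t(H^{(\ell)},W)=t(H,W^{\circ\ell})$.

\section{Some auxiliary results}\label{aux}

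Let $B$ be a connected graph with at least one edge. A \emph{parity certificate} for $F$ over $B$ consists of a homomorphism $\phi:F\to B$ and a set $O\subseteq V(F)$ such that
\begin{enumerate}[(P1),nosep]
\item $|O\cap\phi^{-1}(v)|$ is odd for every $v\in V(B)$, and
\item $|O\cap C|$ is even for every $uv\in E(B)$ and every component $C$ of $F[\phi^{-1}(\{u,v\})]$.
\end{enumerate}
The next lemma is a form of Roberson's criterion~\cite[Theorem~3.13]{Roberson} for the graphs of Cai, F\"urer and Immerman~\cite{CFI}. We include the short proof.

\begin{lemma}\label{lm:CFI}
There are graphs $G_0$ and $G_1$ of the same order such that, for every graph $F$, we have $\hom(F,G_0)\ne\hom(F,G_1)$ if and only if $F$ has a parity certificate over $B$. The graphons $W_{G_0}$ and $W_{G_1}$ are not weakly isomorphic.
\end{lemma}

\begin{proof}
Fix $v_0\in V(B)$. For $s\in\{0,1\}$, the vertices of $G_s$ are the pairs $(v,\xi)$, where $v\in V(B)$ and $\xi$ is an $\mathbb F_2$-valued function on the edges at $v$ whose sum is $s$ if $v=v_0$ and $0$ otherwise. Join $(u,\xi)$ to $(v,\xi')$ if $uv\in E(B)$ and $\xi(uv)=\xi'(uv)$. Both graphs have $\sum_v2^{\deg(v)-1}$ vertices.

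Every homomorphism $F\to G_s$ projects to a homomorphism $\phi:F\to B$. Those with a given projection correspond to the solutions of the following linear system. There is an unknown $y_{e,C}$ for each $e\in E(B)$ and each component $C$ of $F[\phi^{-1}(e)]$. For each $a\in V(F)$ there is one equation, which says that the sum of all $y_{e,C}$ with $a\in C$ is $s$ if $\phi(a)=v_0$ and $0$ otherwise.

For $s=0$ the system is homogeneous. So the system for $s=1$ has either the same number of solutions or none. It has none exactly when some set $O$ of equations adds up to $0=1$, that is, when (P2) holds and $|O\cap\phi^{-1}(v_0)|$ is odd. Given (P2), the last condition is equivalent to (P1) because $B$ is connected. Summing over $\phi$ proves the first statement. The second follows since the identity map and $O=V(B)$ form a parity certificate for $F=B$.
\end{proof}

\begin{lemma}\label{lm:induced}
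Let $H$ be a graph on $[h]$ and let $F$ contain a $4$-fat model of $K_h$. Then $H$ is an induced minor of $F$. If $H$ is cubic and $F$ is triangle-free, then some induced subgraph of $F$ is a subdivision of~$H$.
\end{lemma}

\begin{proof}
For the first statement, let $V_i$ consist of $V(T_i)$ and the inner vertices of the paths $P_{ij}$ with $ij\in E(H)$ and $j>i$.

For the second, replace each $P_{ij}$ by a shortest path from $T_i$ to $T_j$ in $F[V(T_i\cup P_{ij}\cup T_j)]$. This path has at least 4 edges. Choose on it a vertex $m_{ij}$ that is at least two steps from both ends. Let $R_i$ consist of $V(T_i)$ and, for $ij\in E(H)$, the segment of $P_{ij}$ from $T_i$ to $m_{ij}$. Then $F[R_i]$ is connected, and its three \emph{terminals} $m_{ij}$ have degree 1 in it. The graphs $F[R_i]$ share only terminals, and their union is an induced subgraph of~$F$.

Let $J_i$ be a minimal connected induced subgraph of $F[R_i]$ that contains the three terminals. All its other vertices are cut vertices. Suppose that $J_i$ has a 2-connected block. This block has at least four vertices, none of them a terminal. Each of them cuts off from the block a part that contains a non-cut vertex, and these parts are disjoint. This gives four terminals, a contradiction. So $J_i$ is a tree whose leaves are the three terminals, and $\bigcup_iJ_i$ is the required subdivision.
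\end{proof}

\begin{lemma}\label{lm:root}
Let $\ell$ be odd. If $U^{\circ\ell}$ and $W^{\circ\ell}$ are weakly isomorphic, then so are $U$ and $W$.
\end{lemma}

\begin{proof}
For a measure-preserving map $\varphi:[0,1]\to[0,1]$, write $U^\varphi(x,y):=U(\varphi(x),\varphi(y))$. Two graphons are weakly isomorphic if and only if they have pull-backs of this form that agree a.e.\ (see~\cite{BCL} or~\cite[Corollary~10.35]{Lovasz}). Pull-backs commute with operator powers, so $(U^\varphi)^{\circ\ell}=(W^\psi)^{\circ\ell}$ a.e.\ for some $\varphi$ and $\psi$. A self-adjoint operator is determined by any of its odd powers. Hence $U^\varphi=W^\psi$ a.e.
\end{proof}

\section{Complexes with long cup products}\label{cup}

We will use the following standard consequence of the relative cup product~\cite[Section~3.2]{Hatcher}.

\begin{lemma}\label{lm:LS}
Let a simplicial complex be the union of subcomplexes $Y$ and $Y'$. If a class $\alpha$ vanishes on $Y$ and a class $\beta$ vanishes on $Y'$, then $\alpha\beta=0$.\qed
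\end{lemma}

The next lemma is a discrete form of a known principle of Lusternik--Schnirelmann type: some fibre of a real-valued map carries half of a non-zero cup product (see Gromov~\cite{Gromov} for results of this kind).

\begin{lemma}\label{lm:sweep}
Let $Y_0,\dots,Y_m$ be subcomplexes of a finite simplicial complex $Y$ such that $\{j:\sigma\in Y_j\}$ is a non-empty interval for every simplex $\sigma$ of $Y$. If classes $\alpha,\beta\in H^*(Y)$ of positive degree both vanish on every $Y_j$, then $\alpha\beta=0$.
\end{lemma}

\begin{proof}
Order the vertices, so that cup products of cochains are defined, and regard $\alpha$ and $\beta$ as cocycles. Choose cochains $a_j$ and $b_j$ on $Y_j$ with $\delta a_j=\alpha$ and $\delta b_j=\beta$. We construct cochains $c_j$ on $Y_0\cup\dots\cup Y_j$ such that $\delta c_j=\alpha\beta$ and $c_j+a_j\beta$ is a coboundary on~$Y_j$.

Let $c_0:=a_0\beta$, and suppose that $c_j$ is given. By the interval condition,
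$$
Y':=(Y_0\cup\dots\cup Y_j)\cap Y_{j+1}=Y_j\cap Y_{j+1}.
$$
On $Y'$, the cochain $a_j+a_{j+1}$ is a cocycle, so $(a_j+a_{j+1})\beta=\delta\big((a_j+a_{j+1})b_j\big)$. Hence $c_j+a_{j+1}\beta=\delta g$ for some cochain $g$ on $Y'$. Extend $g$ by zero to $Y_{j+1}$. The cochain $a_{j+1}\beta+\delta g$ on $Y_{j+1}$ agrees with $c_j$ on $Y'$, and together they define $c_{j+1}$ as required. In the end $\alpha\beta=\delta c_m$.
\end{proof}

We now apply this lemma repeatedly. The scheme is modelled on the iterated breadth-first search of Klein, Plotkin and Rao~\cite{KPR}. The difference is that Lemma~\ref{lm:sweep} allows us to grow a set one vertex at a time inside the current layer, while measuring all distances in the whole complex.

\begin{theorem}\label{th:equi}
Let $h$ and $R$ be positive integers and let $N$ be a finite simplicial complex. Suppose that $\alpha_1,\dots,\alpha_{2^h}\in H^*(N)$ have positive degree and non-zero product, and that each of them vanishes on every ball of radius $R+1$. Then there are connected sets $S_1,\dots,S_h$ and $X$ such that
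\begin{enumerate}[(a),nosep]
\item $\rho(S_i,S_j)\ge R$ for all $i\ne j$;
\item $\rho(x,S_i)\in\{R,R+1\}$ for all $x\in X$ and $i\in[h]$;
\item at least one of $\alpha_1,\dots,\alpha_{2^h}$ does not vanish on $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
We construct connected sets $X_0\supseteq X_1\supseteq\dots\supseteq X_h$ and $S_i\subseteq X_{i-1}$ such that some product of $2^{h-i}$ of the classes does not vanish on $X_i$ and, for $i\ge1$, every $x\in X_i$ has $\rho(x,S_i)\in\{R,R+1\}$. Then $X:=X_h$ satisfies (b) and (c), while (a) holds because $S_j\subseteq X_i$ for $i<j$.

Let $X_0$ be a component of $N$ on which the whole product does not vanish. Given $X_{i-1}$, enumerate it as $x_1,\dots,x_m$ so that each set $I_j:=\{x_1,\dots,x_j\}$ is connected. For $x\in X_{i-1}$, let $f_j(x):=\rho(x,I_j)$. Since $x_{j+1}$ has a neighbour in $I_j$, we have
\begin{equation}\label{eq:slow}
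f_j-1\le f_{j+1}\le f_j\quad\mbox{and}\quad f_m=0.
\end{equation}
Let $Y_0$ be the subcomplex induced by $\{x\in X_{i-1}:f_1(x)\le R+1\}$. For $j\in[m]$, let $Y_j$ be induced by $\{x\in X_{i-1}:f_j(x)\in\{R,R+1\}\}$.

We check the assumption of Lemma~\ref{lm:sweep} for $Y=N[X_{i-1}]$. As $f_j(x)$ is non-increasing in $j$, the indices $j\ge1$ with $x\in Y_j$ form an interval. If $x$ lies in $Y_0$ and in $Y_j$ with $j\ge1$, then $R\le f_j(x)\le f_1(x)\le R+1$, so $x$ lies in all of $Y_0,\dots,Y_j$. Thus the index set of each vertex, and hence of each simplex $\sigma$, is an interval. To see that it is non-empty, let $g_j$ be the minimum of $f_j$ over the vertices of $\sigma$. On these vertices $f_j$ takes only the values $g_j$ and $g_j+1$. If $g_1\le R$, then $\sigma\in Y_0$. Otherwise \eqref{eq:slow} gives an index $j$ with $g_j=R$, and then $\sigma\in Y_j$.

Split the product that does not vanish on $X_{i-1}$ into two products of $2^{h-i}$ classes. By Lemma~\ref{lm:sweep}, one of them does not vanish on some $Y_j$. Here $j\ne0$, because $Y_0$ lies in a ball of radius $R+1$. Let $S_i:=I_j$, and let $X_i$ be a component of $Y_j$ on which this product does not vanish.
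\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:main}

We may assume that $h\ge3$. Let $d:=2^h$ and $R:=4k+5$, and consider the closed connected $2d$-dimensional manifold
$$
M:=\mathbb{RP}^d\times(\mathbb R/\mathbb Z)^d
$$
with the product Riemannian metric. Let $\omega,\theta_1,\dots,\theta_d\in H^1(M)$ be the pull-backs of the non-zero classes of degree one of the $d+1$ factors. By the K\"unneth formula,
\begin{equation}\label{eq:top}
(\omega\theta_1)\cdots(\omega\theta_d)=\omega^d\,\theta_1\cdots\theta_d\quad\mbox{is the non-zero element of $H^{2d}(M)$.}
\end{equation}
Choose $\eta\in(0,h^{-2})$ so that every subset of $M$ of diameter at most $\eta$ lies in a contractible subset. Fix a triangulation of $M$ in which every closed simplex has diameter at most
$$
\e:=\frac{\eta}{4R}.
$$

Represent $\omega$ by a simplicial cocycle. Let the graph $B$ be obtained from the 1-skeleton of $M$ by subdividing once each edge on which this cocycle is 0. We view $B$ as a subset of $M$. By construction,
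\begin{equation}\label{eq:parity}
\mbox{a closed walk in $B$ has odd length if and only if $\omega$ takes value 1 on it.}
\end{equation}
In particular, every odd closed walk in $B$ has diameter more than $\eta$ in $M$, so $B$ is triangle-free.

Let $G_0$ and $G_1$ be given by Lemma~\ref{lm:CFI} for this graph $B$. Take any $F$ with $\hom(F,G_0)\ne\hom(F,G_1)$, and let $(\phi,O)$ be a parity certificate for it. As $\phi$ is a homomorphism to $B$, the graph $F$ is triangle-free. It remains to find the model.

For a closed simplex $\sigma$ of $M$, let $F_\sigma$ be the subgraph of $F$ induced by the vertices $a$ with $\phi(a)\in\sigma$. Note that $\phi$ maps the edges of $F_\sigma$ into $\sigma$ as well. A \emph{region} (over $\sigma$) is a pair $(\sigma,C)$, where $C$ is a component of $F_\sigma$. We say that it \emph{contains} the vertices of $C$. Write $(\sigma,C)\le(\sigma',C')$ if $\sigma\subseteq\sigma'$ and $C\subseteq C'$.

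Let $N$ be the simplicial complex whose vertices are the regions and whose simplices are the totally ordered sets of regions. Sending $(\sigma,C)$ to the barycentre of $\sigma$ defines a simplicial map $\pi$ from $N$ to the barycentric subdivision of $M$. It maps every simplex of $N$ into a closed simplex of $M$, so
\begin{equation}\label{eq:lip}
\dist_M(\pi(x),\pi(y))\le\e\,\rho(x,y)\quad\mbox{for all regions $x,y$.}
\end{equation}
For a set $A$ of regions, let $\supp(A)\subseteq V(F)$ consist of the vertices contained in at least one of them.

\begin{claim}\label{cl:supp}
If $A$ is connected in $N$, then $\supp(A)$ is connected in $F$. For any non-empty sets $A$ and $A'$ of regions,
$$
\rho(A,A')\le 2\,\dist_F(\supp(A),\supp(A'))+2.
$$
\end{claim}

\begin{proof}[Proof of Claim.]
The first statement holds because comparable regions contain a common vertex. For $a\in V(F)$, let $\hat a$ be the region that contains $a$ and lies over the smallest simplex containing $\phi(a)$. Then $\hat a\le x$ for every region $x$ that contains $a$. If $ab\in E(F)$, then some region over an edge of $M$ contains both $a$ and $b$, so $\rho(\hat a,\hat b)\le2$. The inequality follows.
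\end{proof}

Let $\alpha_i:=\pi^*(\omega\theta_i)\in H^2(N)$ for $i\in[d]$. The next claim is the only place where the set $O$ is used.

\begin{claim}\label{cl:cycle}
The product $\alpha_1\cdots\alpha_d$ is non-zero.
\end{claim}

\begin{proof}[Proof of Claim.]
A \emph{flag} is a sequence $\Sigma=(\sigma_0\subset\dots\subset\sigma_{2d})$ of simplices of $M$ with $\dim\sigma_i=i$. Given a flag and a vertex $a$ of $F$ that is mapped to $\sigma_0$, let $[\Sigma,a]$ be the $2d$-simplex of $N$ formed by the regions over $\sigma_0,\dots,\sigma_{2d}$ that contain $a$. Define
$$
z:=\sum_\Sigma\ \sum_{a\in O\cap\phi^{-1}(\sigma_0)}[\Sigma,a].
$$

We show that $\partial z=0$. For $1\le i\le2d$, exactly one other flag differs from $\Sigma$ only in position $i$. (For $i=2d$ this holds because $M$ is a closed manifold.) For the same $a$, these two flags give the same face when the region in position $i$ is omitted. So all such faces cancel.

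Now omit position 0, and fix $\sigma_1\subset\dots\subset\sigma_{2d}$. Let $u$ and $v$ be the ends of the edge $\sigma_1$. We get one face for each $a\in O\cap\phi^{-1}(\{u,v\})$, and this face depends only on the component $C$ of $F_{\sigma_1}$ that contains $a$. For each edge $pq$ of $B$ inside $\sigma_1$, the set $C\cap\phi^{-1}(\{p,q\})$ is a union of components of $F[\phi^{-1}(\{p,q\})]$. By (P2), the numbers $|O\cap C\cap\phi^{-1}(p)|$ and $|O\cap C\cap\phi^{-1}(q)|$ have the same parity. Hence $|O\cap C\cap\phi^{-1}(\{u,v\})|$ is even, and these faces cancel too.

By (P1), the image of $z$ under $\pi$ is the sum of all $2d$-simplices of the barycentric subdivision, which is the fundamental cycle of $M$. So $\alpha_1\cdots\alpha_d$ takes value 1 on the cycle $z$ by~\eqref{eq:top}.
\end{proof}

By~\eqref{eq:lip}, the subcomplex induced by a ball of radius $R+1$ is mapped by $\pi$ to a set of diameter at most $2(R+2)\e\le\eta$. Thus every $\alpha_i$ vanishes on every such ball, and Theorem~\ref{th:equi} gives sets $S_1,\dots,S_h$ and $X$. Fix $\theta\in\{\theta_1,\dots,\theta_d\}$ such that $\pi^*(\omega\theta)$ does not vanish on $X$, and let $\psi:M\to\mathbb R/\mathbb Z$ be the corresponding coordinate.

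As $\eta<h^{-2}$, we can choose points $c_e\in\mathbb R/\mathbb Z$, one for each pair $e\subseteq[h]$, at pairwise distance at least $\eta$. Let $A_e$ consist of those $x\in X$ for which $\psi(\pi(x))$ is within $\e$ of $c_e$. By~\eqref{eq:lip},
\begin{equation}\label{eq:slices}
\rho(A_e,A_{e'})\ge(\eta-2\e)/\e=4R-2\quad\mbox{for $e\ne e'$.}
\end{equation}

\begin{claim}\label{cl:odd}
For each pair $e$, the graph $F[\supp(A_e)]$ has an odd cycle $Z_e$. Moreover, there are regions $x_e,y_e\in A_e$, each containing a vertex of $Z_e$, with $\rho(x_e,y_e)\ge4R-4$.
\end{claim}

\begin{proof}[Proof of Claim.]
Let $Y$ be the subcomplex of $N[X]$ formed by the closed simplices whose image under $\psi\circ\pi$ misses $c_e$. Then $\pi^*\theta$ vanishes on $Y$. Every other simplex of $N[X]$ has all its vertices in $A_e$. By Lemma~\ref{lm:LS}, the class $\pi^*\omega$ does not vanish on $A_e$. So it takes value 1 on some closed walk $x_1,\dots,x_s,x_1$ in $N[A_e]$.

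Choose a vertex $a_j$ contained in $x_j$ for each $j$, with indices modulo $s$. The larger of the regions $x_j$ and $x_{j+1}$ contains both $a_j$ and $a_{j+1}$, so we can join them by a path inside it. This gives a closed walk in $F[\supp(A_e)]$. Its image under $\phi$ is freely homotopic in $M$ to the image of the original walk under $\pi$. Indeed, if we join each $\phi(a_j)$ to $\pi(x_j)$ inside the simplex of $x_j$, then each of the $s$ resulting quadrilaterals lies in one closed simplex. By~\eqref{eq:parity}, the closed walk has odd length. So it contains an odd cycle~$Z_e$.

The odd closed walk $\phi(Z_e)$ has diameter more than $\eta$. Hence $Z_e$ has vertices $a$ and $b$ with $\dist_M(\phi(a),\phi(b))\ge\eta-2\e$. Let $x_e,y_e\in A_e$ contain $a$ and $b$ respectively. Then $\dist_M(\pi(x_e),\pi(y_e))\ge\eta-4\e$, and \eqref{eq:lip} finishes the proof.
\end{proof}

For $e=\{i,j\}$ with $i<j$, let $L_e$ be the vertex set of a shortest path in $N$ from $x_e$ to $S_i$, and let $L'_e$ be that of a shortest path from $y_e$ to $S_j$. Both paths have at most $R+1$ edges. Let $x\in L_e$ be at distance $s$ from $x_e$, and let $l\ne i$. Properties (b) and (a) in Theorem~\ref{th:equi} give, respectively,
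$$
\rho(x,S_l)\ge R-s\quad\mbox{and}\quad\rho(x,S_l)\ge\rho(S_i,S_l)-\rho(x,S_i)\ge s-1.
$$
Adding these inequalities, and arguing likewise for $L'_e$, we obtain
\begin{equation}\label{eq:legs}
\rho(L_e,S_l)\ge\frac{R-1}2=2k+2\ \mbox{ for $l\ne i$},\qquad \rho(L'_e,S_l)\ge2k+2\ \mbox{ for $l\ne j$}.
\end{equation}
Let $E_e:=A_e\cup L_e\cup L'_e$. By~\eqref{eq:slices} and Claim~\ref{cl:odd},
\begin{equation}\label{eq:apart}
\rho(E_e,E_{e'})\ge2R-4\ \mbox{ for $e\ne e'$},\qquad \rho(L_e,L'_e)\ge2R-6.
\end{equation}
We also have $\rho(A_e,S_l)\ge R$ for all $l$, and $\rho(S_l,S_{l'})\ge R$ for $l\ne l'$. All these lower bounds are at least $2k+2$. So, by Claim~\ref{cl:supp}, in each case the two supports are at distance at least $k$ in~$F$.

For $i\in[h]$, let $T_i$ be a spanning tree of $F[\supp(S_i)]$ with an arbitrary root $r_i$. Consider $e=\{i,j\}$ with $i<j$. The cycle $Z_e$ avoids all the trees. The connected set $\supp(L_e)$ meets $T_i$ and $Z_e$, so it contains a path from $T_i$ to $Z_e$ with no inner vertex in either. Likewise $\supp(L'_e)$ contains such a path from $T_j$ to $Z_e$. By~\eqref{eq:legs}, the first path avoids $T_j$ and the second avoids $T_i$. By~\eqref{eq:apart}, they are disjoint. Their ends therefore divide $Z_e$ into two arcs, whose lengths have different parities. Let $P_{ij}$ be the union of the two paths and the arc for which the resulting path from $r_i$ to $r_j$ is odd.

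Since $P_{ij}$ lies in $\supp(E_e)$, it is at distance at least $k$ from every other path $P_{i'j'}$ and from every $T_l$ with $l\notin e$. The trees are at pairwise distance at least $k$. Thus we have a $k$-fat odd model of $K_h$, and Theorem~\ref{th:main} is proved.\qed

\section{Proof of Theorem~\ref{th:coarse}}\label{sec:coarse}

The implication from (iv) to (i) is trivial, and (ii) implies (iii) by Lemma~\ref{lm:induced}.

Assume (i), and let $h$ and $k$ be given. By Theorem~\ref{th:main}, some $F'\in\F^{[L]}$ has a $k'$-fat model of $K_h$ with $k':=L(k+3L)$. Take an $L$-quasi-isometry from $F'$ to some $F\in\F$, and replace each tree and each path of the model by the $L$-neighbourhood of its image. The new sets are connected, as adjacent vertices have images at distance at most $2L$. Subgraphs that intersect give sets that intersect, and subgraphs at distance at least $k'$ give sets at distance at least $k'/L-3L=k$. Choosing spanning trees and paths in these sets proves~(ii).

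It remains to derive (iv) from (iii). The idea is to simulate the contraction of an edge by a combination of series--parallel graphs. For finite graphs this is the method of contractors of Lov\'asz and Szegedy~\cite{LS}, which was used for a similar purpose in~\cite{NS}. We need an approximate version that works for graphons and has bounded diameter.

Let $U$ and $W$ have the same density of every graph in $\F^{[5]}$. By Lemma~\ref{lm:root}, it is enough to show that
\begin{equation}\label{eq:aim}
t(H,U^{\circ5})=t(H,W^{\circ5})
\end{equation}
for every connected graph $H$ with at least one edge.

As $\F$ is hereditary, (iii) gives a graph $F\in\F$ and a partition of $V(F)$ into connected sets $V_i$, $i\in V(H)$, that witness $H$ as an induced minor. Note that $F$ is connected. Call an edge of $F$ \emph{inner} if it lies inside some $V_i$, and \emph{outer} otherwise. For an outer edge $uv$ between $V_i$ and $V_j$, let $\mu(uv)$ be the number of edges between these two sets. In each $F[V_i]$, fix a spanning tree and direct its edges $u\to v$ away from a root~$r_i$.

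For $x\in[0,1]$, let $\iota(x):=W^{\circ2}(x,\cdot)\in L^2([0,1])$. Then
\begin{equation}\label{eq:inner}
W^{\circ4}(x,y)=\langle\iota(x),\iota(y)\rangle\quad\mbox{and}\quad W^{\circ5}(x,y)=\langle\iota(x),W\iota(y)\rangle.
\end{equation}
For a positive integer $n$, define the $[0,1]$-valued functions
\begin{align*}
q_n(x,y)&:=\big(1-\|\iota(x)-\iota(y)\|_2^2\big)^n\\
&\phantom{:}=\big(1-W^{\circ4}(x,x)-W^{\circ4}(y,y)+2W^{\circ4}(x,y)\big)^n
\end{align*}
and $m_n(x):=\int_0^1q_n(x,y)\dd y$. Let $x_u\in[0,1]$, $u\in V(F)$, be independent and uniform. Let $w_{uv}$ be $W^{\circ4}(x_u,x_v)$ for an inner edge and $W^{\circ5}(x_u,x_v)$ for an outer edge. Define
$$
\Phi_n(W):=\mathbb E\left(\prod_{u\to v}\frac{q_n(x_u,x_v)}{m_n(x_u)}\prod_{uv\ \mathrm{inner}}\mathbf 1[w_{uv}>0]\prod_{uv\ \mathrm{outer}}w_{uv}^{1/\mu(uv)}\right),
$$
where a fraction with denominator 0 is read as 0. Define $\Phi_n(U)$ in the same way.

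\begin{claim}\label{cl:moments}
For every $n$, we have $\Phi_n(U)=\Phi_n(W)$.
\end{claim}

\begin{proof}[Proof of Claim.]
Let $\xi$ be the random vector that lists $w_{uv}$ and $q_n(x_u,x_v)$ for all edges $uv$, and $m_n(x_u)$ for all vertices $u$. Let $w$ be the product of all $w_{uv}$. For a monomial $p$, expanding $\mathbb E(w\,p(\xi))$ gives a linear combination of densities $t(F',W)$ whose coefficients do not depend on $W$. Each graph $F'$ arises from $F$ as follows. Every edge is replaced by one or more internally disjoint paths with 4 or 5 edges, and some 4-cycles are attached at old vertices. In addition, each factor $m_n(x_u)$ contributes a new vertex, with some 4-cycles attached, that is joined to $u$ by zero or more paths with 4 edges.

In the component of $F'$ that contains $V(F)$, every vertex is within distance 6 of $V(F)$, and distances between old vertices are multiplied by a factor between 4 and 5. Mapping each vertex to a nearest old vertex is thus a 5-quasi-isometry to $F$. Every other component has diameter at most 4, so it has a 5-quasi-isometry to $K_1\in\F$. Hence $t(F',U)=t(F',W)$.

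So the law of $\xi$, weighted by $w$, has the same moments for $U$ and $W$. A finite measure on a cube is determined by its moments. The integrand in $\Phi_n$ is a non-negative Borel function of $\xi$ that vanishes when $w=0$, and the claim follows.
\end{proof}

\begin{claim}\label{cl:limit}
As $n\to\infty$, we have $\Phi_n(W)\to t(H,W^{\circ5})$.
\end{claim}

\begin{proof}[Proof of Claim.]
Let $\nu$ be the law of $\iota(x)$ for uniform $x$, and let $\Omega\subseteq L^2([0,1])$ be its support. The vectors $\iota(x)$ are images of vectors of norm at most 1 under the compact operator $W$, so $\Omega$ is compact. Hence, for each $\gamma\in(0,1/2)$, there is $c>0$ such that every ball of radius $\gamma$ centred in $\Omega$ has $\nu$-measure at least $c$. If $\iota(x)\in\Omega$, then $m_n(x)\ge c(1-\gamma^2)^n$. So a point $y$ drawn with probability density $q_n(x,\cdot)/m_n(x)$ satisfies
\begin{equation}\label{eq:conc}
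\mathbb P\big(\|\iota(x)-\iota(y)\|_2\ge2\gamma\big)\le\frac{(1-4\gamma^2)^n}{c\,(1-\gamma^2)^n}.
\end{equation}
This bound tends to 0 and does not depend on $x$. Also, $\iota(y)\in\Omega$ almost surely.

The first product in $\Phi_n(W)$ is the joint probability density of the following process. The points $x_{r_i}$ are independent and uniform, and for each $u\to v$ the point $x_v$ is drawn with density $q_n(x_u,\cdot)/m_n(x_u)$. Thus $\Phi_n(W)$ is the expectation of the other two products under this process.

Condition on the points $x_{r_i}$. By~\eqref{eq:conc}, $\iota(x_u)$ tends to $\iota(x_{r_i})$ in probability for every $u\in V_i$. By~\eqref{eq:inner}, the product over the outer edges tends in probability to $\prod_{ij\in E(H)}W^{\circ5}(x_{r_i},x_{r_j})$. If this limit is positive, then every $\iota(x_{r_i})$ is non-zero since $H$ has no isolated vertices, and so the product over the inner edges tends to 1 in probability. Both products lie in $[0,1]$, and dominated convergence gives the claim.
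\end{proof}

Claim~\ref{cl:limit} applies to $U$ as well. Together with Claim~\ref{cl:moments}, it gives~\eqref{eq:aim} and proves Theorem~\ref{th:coarse}.\qed

\section{Proofs of Corollary~\ref{cor:classes} and Proposition~\ref{pr:sparse}}\label{sec:rest}

\begin{proof}[Proof of Corollary~\ref{cor:classes}]
Under (a), apply Theorem~\ref{th:main} with $k=1$. Under (b) or (c), apply it with $k=4$ and use Lemma~\ref{lm:induced}. For (c), recall that every subcubic graph is an induced subgraph of a cubic graph.

Finally, we show that (d) implies (c). A subdividing vertex can be suppressed by a local complementation at it followed by its deletion. So it is enough to check that every graph is a vertex-minor of a subcubic graph. Replace a vertex $v$ of degree at least 4 by a path $v'mv''$, joining two neighbours of $v$ to $v'$ and the others to $v''$. Local complementations at $v'$, $m$, $v'$ in this order, followed by the deletion of $v'$ and $m$, restore the original graph. After finitely many such replacements the graph is subcubic.
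\end{proof}

Spectral expansions of subdivided edges were used by Borgs, Chayes and Lov\'asz~\cite{BCL}. The next proof applies their idea to all edges at once.

\begin{proof}[Proof of Proposition~\ref{pr:sparse}]
Fix $H$. Let $\lambda_i$ be the non-zero eigenvalues of a graphon $W$, with orthonormal eigenfunctions $f_i$. For $\ell\ge2$, we have $W^{\circ\ell}(x,y)=\sum_i\lambda_i^\ell f_i(x)f_i(y)$ a.e. By the inequalities of Bessel and Cauchy--Schwarz, $\sum_i\lambda_i^2|f_i(x)f_i(y)|\le1$ a.e. For a map $\chi$ from $E(H)$ to the set of indices, let
$$
\Lambda_\chi:=\prod_{e\in E(H)}\lambda_{\chi(e)},\qquad M_\chi:=\int\prod_{uv\in E(H)}f_{\chi(uv)}(x_u)f_{\chi(uv)}(x_v)\prod_u\dd x_u.
$$
Then $|\Lambda_\chi|\le1$ and $\sum_\chi\Lambda_\chi^2|M_\chi|\le1$. Hence, for odd $\ell\ge3$,
$$
t(H^{(\ell)},W)=\sum_{s>0}c_W(s)\,s^{\ell-3},\quad\mbox{where }c_W(s):=\sum_{\chi:|\Lambda_\chi|=s}\Lambda_\chi^3M_\chi.
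$$
Here $\sum_s|c_W(s)|\le1$, and only finitely many $s$ above any positive threshold have $c_W(s)\ne0$.

Suppose that $U$ and $W$ agree on $\F$. If $c_U\ne c_W$, then there is a largest $s$ at which they differ. Its term dominates the difference of the two series, so $t(H^{(\ell)},U)\ne t(H^{(\ell)},W)$ for all large odd $\ell$, a contradiction. Thus $c_U=c_W$, and $\ell=3$ gives $t(H,U^{\circ3})=t(H,W^{\circ3})$. As $H$ was arbitrary, $U$ and $W$ are weakly isomorphic by Lemma~\ref{lm:root}.

For the last statement, take a sequence $H_1,H_2,\dots$ in which every connected graph with an edge occurs infinitely often, and let $F_n:=H_n^{(\ell_n)}$ for odd numbers $\ell_n$ that increase sufficiently fast.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

One cannot replace $\F^{[L]}$ by $\F$ in Theorem~\ref{th:coarse}, since the subcubic graphs satisfy (iii) but are not forcing~\cite{Roberson}. An exact description of the hereditary forcing families would have to combine Theorem~\ref{th:main} with small-scale obstructions, such as bounded degree or an excluded immersion~\cite{JMQY}. We do not have such a description. We also do not know whether a hereditary family that distinguishes all finite graphs by homomorphism counts must be forcing. Since the witnesses in Theorem~\ref{th:main} are finite graphs, this is true up to quasi-isometry.

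The manifold in Section~\ref{sec:main} has dimension $2^{h+1}$, because each round in the proof of Theorem~\ref{th:equi} uses up half of the cup product. It would be interesting to know whether a manifold of bounded dimension suffices, and whether the order of $G_0$ and $G_1$ can be polynomial in $h$ and $k$. This appears to be related to the problem of bounding the asymptotic dimension of graphs with an excluded fat minor, for which see~\cite{HIMW}.

\end{document}
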